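\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A Torelli Theorem for Toeplitz Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be the strongly pseudoconvex boundary of a Stein space of dimension $k\geq 2$ with isolated singularities. The Toeplitz $C^*$-algebra of $X$ records only the topological space $X$ and its fundamental class in $K$-homology. We prove that if the compact operators are replaced in its definition by a Schatten class $\cL^p$, for any $k<p<\infty$, the resulting algebra is a complete invariant of the $CR$ manifold $X$. In particular, it determines the smooth structure of $X$ and the analytic type of the normal singularities inside. We also classify the Toeplitz extensions with smooth symbols modulo $\cL^p$. The complete invariant is the fundamental class for $p>2k$ and the contact structure for $k<p\leq 2k$. Applied to the Brieskorn $7$-spheres, these results show that operator algebras detect exotic differentiable structures, as proposed by Douglas, Tang, and Yu.
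\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the boundary of a strongly pseudoconvex domain. The Toeplitz operators with continuous symbols on the Hardy space $H^2(X)$, together with the compact operators $\mathcal K$, form an extension
\[
0\longrightarrow \mathcal K\longrightarrow \cT(X)\longrightarrow C(X)\longrightarrow 0 .
\]
Boutet de Monvel's index theorem \cite{bdm}, in the form given by Baum, Douglas, and Taylor \cite{bdt}, identifies its class $[X]\in K_1(X)$ with that of the spin$^c$ Dirac operator. By Brown-Douglas-Fillmore theory \cite{bdf}, $\cT(X)\cong\cT(X')$ exactly when some homeomorphism carries $[X]$ to $[X']$.

Douglas, Tang, and Yu \cite{dty} extended the index theorem to spaces with isolated singularities. For a complete intersection ideal $I$ whose zero variety meets the unit sphere smoothly and transversely, they showed that the quotient module $Q_I$ of the Bergman space is essentially normal and represents the fundamental class of the link. Essential normality has now been proved for all homogeneous ideals by Bruce and Dor-On \cite{bdo} and by Ding, Fang, and Tang \cite{dft}, which settles the Arveson-Douglas conjecture.

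In this article we study the inverse problem of recovering the geometry from the operators. It was raised in \cite[Sec.~4]{dty} for the Brieskorn spheres
\[
\Sigma_j=\{z\in\C^5:\ z_1^2+z_2^2+z_3^2+z_4^3+z_5^{6j-1}=0,\ |z|=1\},\qquad j\geq1,
\]
which realize the $28$ oriented differentiable structures on $\mathbb S^7$ \cite{br}. The question is whether operator algebras can see these structures; see also \cite{jt}. The $C^*$-algebras $\cT(\Sigma_j)$ are all isomorphic, so a finer object is needed. We work in the following setting, which includes the connected links of \cite{dty} and all smooth bounded strongly pseudoconvex domains in $\C^k$, $k\geq2$.

\begin{assumption}\label{ass}
$\Omega$ is a relatively compact open subset of a reduced Stein space $Z$ of pure dimension $k\geq2$, and
\begin{enumerate}
\item $Z$ is smooth near $X=\partial\Omega$;
\item $X$ is a connected, smooth, strongly pseudoconvex hypersurface.
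\end{enumerate}
\end{assumption}

Fix a smooth positive measure $\mu$ on $X$. Let $H^2(X)$ be the kernel of $\bar\partial_b$ in $L^2(X,\mu)$, and $\Pi$ the orthogonal projection onto it. The Toeplitz and Hankel operators on $H^2(X)$ are $T_f=\Pi f$ and $H_f=(1-\Pi)f$. For $1\leq p<\infty$, define
\begin{align*}
\cA_p(X)&=\{f\in C(X):\ T_{|f|^2}-T_f^*T_f\in\cL^p,\ \ T_{|f|^2}-T_fT_f^*\in\cL^p\},\\
\cT_p(X)&=\{T_f+K:\ f\in\cA_p(X),\ K\in\cL^p\}.
\end{align*}
Thus $\cA_p(X)$ is the largest $*$-algebra of continuous functions on which $f\mapsto T_f$ is multiplicative modulo $\cL^p$. With $\mathcal K$ in place of $\cL^p$, the same definition gives $C(X)$ and $\cT(X)$. No differentiability is imposed on the symbols.

Let $X'$ be a second boundary as in Assumption \ref{ass}; primes will denote the objects attached to it. For $p>\max(k,k')$, every isomorphism of abstract complex algebras $\cT_p(X')\to\cT_p(X)$ acts on symbols by $f\mapsto f\circ h$ for a homeomorphism $h:X\to X'$ (Lemma \ref{lem:spatial}). We say that it induces $h$. Our main result is the following.

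\begin{theorem}\label{thm:torelli}
Under Assumption \ref{ass}, let $\max(k,k')<p<\infty$. A homeomorphism $h:X\to X'$ is induced by an isomorphism $\cT_p(X')\to\cT_p(X)$ if and only if it is a $C^\infty$ $CR$ diffeomorphism. In particular, $\cT_p(X)\cong\cT_p(X')$ if and only if $X$ and $X'$ are isomorphic $CR$ manifolds.
\end{theorem}

By the Hartogs principle, the $CR$ manifold $X$ determines the normalization of $\Omega$. Hence each algebra $\cT_p(X)$ determines the analytic type of the singularities of $\Omega$ when these are normal, as they are in \cite{dty}.

For $p>k$, the algebra $\cT_p(X)$ contains the subalgebra
\[
\cT_p^{\infty}(X)=\{T_f+K:\ f\in C^\infty(X),\ K\in\cL^p\},
\]
a smooth extension of the kind studied by Douglas and Voiculescu \cite{dv}. We classify these too. Call a diffeomorphism $h:X\to X'$ \emph{$p$-implemented} if there is a bounded invertible $V:H^2(X)\to H^2(X')$ such that
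\begin{equation}\label{eq:impl}
V^{-1}T'_fV-T_{f\circ h}\in\cL^p
\end{equation}
for all $f\in C^\infty(X')$. One can then take $V$ to be unitary (Lemma \ref{lem:absorb}). For $p>k$, such an $h$ exists exactly when $\cT^\infty_p(X)\cong\cT^\infty_p(X')$. Contactomorphisms below are understood to preserve the coorientation.

\begin{theorem}\label{thm:smooth}
Under Assumption \ref{ass}, let $h:X\to X'$ be a diffeomorphism.
\begin{enumerate}
\item For $2k<p<\infty$, $h$ is $p$-implemented if and only if $h_*[X]=[X']$ in $K_1(X')$.
\item For $k<p\leq 2k$, $h$ is $p$-implemented if and only if it is a contactomorphism.
\item For $1\leq p\leq k$, a $p$-implemented $h$ is $CR$. Conversely, a $CR$ diffeomorphism carrying $\mu$ to $\mu'$ satisfies \eqref{eq:impl} with zero error.
\end{enumerate}
\end{theorem}

So $K$-homology classifies these extensions modulo $\cL^p$ precisely for $p>2k$, although they are defined for all $p>k$. For the Brieskorn spheres we obtain the following answer.

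\begin{corollary}\label{cor:exotic}
Let $j,l\geq1$.
\begin{enumerate}
\item For $8<p<\infty$, $\cT_p^\infty(\Sigma_j)\cong\cT_p^\infty(\Sigma_l)$ if and only if $j\equiv l\pmod{28}$.
\item For $4<p\leq8$, $\cT_p^\infty(\Sigma_j)\cong\cT_p^\infty(\Sigma_l)$ if and only if $j=l$.
\item For $4<p<\infty$, $\cT_p(\Sigma_j)\cong\cT_p(\Sigma_l)$ if and only if $j=l$.
\end{enumerate}
\end{corollary}

In (1) and (2) the smooth structure enters through the choice of symbols. In (3) it has to be reconstructed.

\begin{remark}
We describe the closest earlier work. The commutative algebra $\cA_p(X)$ is a Besov algebra; see Feldman-Rochberg \cite{fr} for the sphere and Hyt\"onen \cite{hy} for metric spaces. Bourdon \cite{bou} showed that isomorphisms of such Besov algebras correspond to quasi-M\"obius homeomorphisms. These include all contactomorphisms and many nonsmooth maps, so the rigidity in Theorem \ref{thm:torelli} comes from the noncommutative extension. Connes \cite[Ch.~IV]{co} recovers a conformal structure on a given smooth manifold from a Fredholm module by a Dixmier trace, and \cite{egz} contains related formulas for Hankel operators. Chirvasitu \cite{chi} proved that bounded symmetric domains are determined by their Toeplitz $C^*$-algebras. Goffeng \cite{go} studied equivalence of extensions modulo Schatten ideals, with inequivalent examples on the circle.
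\end{remark}

The idea behind Theorem \ref{thm:torelli} is that the condition defining $\cA_p$ is quadratic in $f$, while the error \eqref{eq:impl} is linear in $f$. A sum of $n$ widely separated bump functions has norm about $n^{1/2p}$ in $\cA_p$, whereas $n$ errors of a fixed size add up to about $n^{1/p}$ in $\cL^p$. The error must therefore vanish asymptotically on small bumps. Applying this to holomorphic bumps gives the tangential Cauchy-Riemann equations for $h$.

In Sec.~\ref{sec:analysis} we set up the analysis on $X$. Theorem \ref{thm:torelli} is proved in Sec.~\ref{sec:torelli}, and Theorem \ref{thm:smooth} and Corollary \ref{cor:exotic} in Sec.~\ref{sec:smooth}. Sec.~\ref{sec:remarks} discusses the scope of the results. The Appendix contains a commutator estimate.

\section{Analysis on the boundary}\label{sec:analysis}

In this section we construct the test functions used in both theorems. Put $N=2k$. We write $\|\cdot\|_q$ for the norm of $\cL^q$. The constants implied by $\lesssim$ and $\asymp$ do not depend on the points and scales involved.

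\subsection{The metric and the Szeg\H o kernel}
Let $\xi\subset TX$ be the contact distribution; sections of $\xi\otimes\C$ are called horizontal. Let $d$ be a Carnot-Carath\'eodory metric of diameter $1$. Its balls satisfy $\mu(B(x,r))\asymp r^N$ for $0<r\leq1$.

By Fornaess's embedding theorem \cite{fo}, we may assume that a neighborhood of $\overline\Omega$ lies in some $\C^m$ and meets the boundary of a smooth strongly convex domain $\{\varrho<0\}$ transversely along $X$. For the links in \cite{dty} this domain is the ball. Set
\[
\Phi(z,x)=\sum_{j=1}^m\frac{\partial\varrho}{\partial z_j}(x)(x_j-z_j),\qquad z,x\in X .
\]
This function is $CR$ in $z$. By transversality, the differential of $\operatorname{Im}\Phi$ in either variable is, on the diagonal, a nonzero covector annihilating $\xi$. Strong convexity and the ball-box theorem give
\[
\operatorname{Re}\Phi(z,x)\asymp|z-x|^2,\qquad |\Phi(z,x)|\asymp d(z,x)^2,\qquad |z-x|\lesssim d(z,x).
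\]
Suppose that $\Psi\in C^\infty(X\times X)$ and $|\Psi|\lesssim d^2$. The horizontal derivatives of $\Psi$ vanish on the diagonal, so they are $O(d)$. Integration along a geodesic gives
\begin{equation}\label{eq:lip}
|\Psi(z,x)-\Psi(z',x)|\lesssim d(z,z')\big(d(z,x)+d(z',x)\big),
\end{equation}
and likewise in the second variable. This applies in particular to $\Phi$.

By Boutet de Monvel and Sj\"ostrand \cite{bs}, applied on a resolution of $\Omega$, the distribution kernel of $\Pi$ is
\begin{equation}\label{eq:szego}
S=\lim_{\epsilon\downarrow0}\big(a(\Psi+\epsilon)^{-k}+b\log(\Psi+\epsilon)\big).
\end{equation}
Here $a,b,\Psi$ are smooth, $\operatorname{Re}\Psi\geq0$, $|\Psi|\asymp d^2$, and $a$ has no zero on the diagonal. Hence $|S|\lesssim d^{-N}$ off the diagonal. For smooth $f$, the commutator $[f,\Pi]$ has the integrable kernel $(f(z)-f(z'))S(z,z')$.

For dyadic $r\leq1$ let $\Gamma_r=\{(z,z'):r/2<d(z,z')\leq r\}$. Define a measure on $X\times X$ by $d\nu=d(z,z')^{-2N}d\mu(z)d\mu(z')$. Then $\nu(\Gamma_r)\lesssim r^{-N}$.

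\subsection{Bumps}
Let $y\in X$ and $0<\rho\leq1$, and put $\delta(z)=\rho+d(z,y)$. A \emph{bump} with center $y$ and scale $\rho$ is a smooth function $f$ such that
\[
|f(z)|\leq\frac{\rho}{\delta(z)},\qquad |f(z)-f(z')|\leq\frac{\rho\,d(z,z')}{\delta(z)\delta(z')}
\]
for all $z,z'$. If $f$ is a bump, so are $\bar f$ and $|f|^2/2$. We will use the $CR$ functions
\[
G_{y,\rho}(z)=\frac{\rho^2}{\rho^2+\Phi(z,y)},\qquad F^j_{y,\rho}(z)=\frac{z_j-y_j}{\rho}\,G_{y,\rho}(z).
\]

\begin{lemma}\label{lem:bump}
\begin{enumerate}
\item There is $c_0>0$ such that all $c_0G_{y,\rho}$ and $c_0F^j_{y,\rho}$ are bumps.
\item For $q>N$, the norms $\|[\Pi,f]\|_q$ are bounded uniformly over all bumps $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d(z,z')$, and assume by symmetry that $\delta=\delta(z)\leq\delta'=\delta(z')$.

(1) Since $\operatorname{Re}\Phi\geq0$, we have $|G(z)|\asymp\rho^2/\delta^2$, and so $|F^j(z)|\lesssim\rho/\delta$. By \eqref{eq:lip}, $|G(z)-G(z')|\lesssim\rho^2d/(\delta^2\delta')\leq\rho d/(\delta\delta')$. Therefore
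\[
|F^j(z)-F^j(z')|\lesssim\frac\delta\rho|G(z)-G(z')|+\frac d\rho|G(z')|\lesssim\frac{\rho d}{\delta\delta'} .
\]

(2) For a function $g$ on $\Gamma_r$, the operator with kernel $gS1_{\Gamma_r}$ has $\cL^q$ norm $\lesssim\|g\|_{L^q(\Gamma_r,\nu)}$. This is clear for $q=2$, follows from Schur's test for $q=\infty$, and holds in between by interpolation. Let $K_r$ be this operator for $g=f(z)-f(z')$. On $\Gamma_r$ we have $\delta'\gtrsim\delta+r$. Also $\int\delta^{-s}d\mu\lesssim\rho^{N-s}$ for $s>N$. Hence
\[
\|K_r\|_q^q\lesssim r^{-N}\int_X\Big(\frac{\rho r}{\delta(\delta+r)}\Big)^qd\mu\lesssim\min\big\{(r/\rho)^{q-N},(\rho/r)^N\big\}.
\]
Thus $\sum_r\|K_r\|_q$ is uniformly bounded, and $[f,\Pi]=\sum_rK_r$.
\end{proof}

The identity $T_{fg}-T_fT_g=H_{\bar f}^*H_g$ shows that $f\in C(X)$ belongs to $\cA_p(X)$ if and only if $[\Pi,f]\in\cL^{2p}$. So $\cA_p(X)$ is a Banach $*$-algebra with the norm
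\[
\|f\|_{\cA_p}=\sup|f|+\|[\Pi,f]\|_{2p},
\]
and $\cT_p(X)$ is an algebra. Every smooth function is a multiple of a bump of scale $1$. Hence $C^\infty(X)\subset\cA_p(X)$ for $p>k$.

\subsection{A test for $CR$ functions}
For $x\in X$ and $0<r\leq 1$ define $e_{x,r}=r^{-N/2}G_{x,r}^N\in H^2(X)$. We often write $e$ for $e_{x,r}$. We have
\begin{equation}\label{eq:size}
|e_{x,r}(z)|^2\asymp r^{-N}\big(1+d(z,x)/r\big)^{-4N}.
\end{equation}
Consequently $\|e\|\asymp1$, $e\to0$ weakly as $r\to0$, and
\begin{equation}\label{eq:local}
\|(f-f(x))e_{x,r}\|\lesssim r\|f\|_{C^1}.
\end{equation}
For a smooth vector field $Y$ we have $Ye=-Ne\,Y\Phi/(r^2+\Phi)$. Hence
\begin{equation}\label{eq:deriv}
|Ye|\lesssim r^{-2}|e|,\qquad\text{and}\quad |Ye|\lesssim r^{-1}|e|\ \text{ if $Y$ is horizontal}.
\end{equation}

\begin{lemma}\label{lem:states}
\begin{enumerate}
\item There is a smooth function $c>0$ such that, for all $\phi\in C^\infty(X)$, the functions $\phi_r(z)=\int\phi(x)|e_{x,r}(z)|^2d\mu(x)$ converge to $c\phi$ in $C^1(X)$ as $r\to0$.
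\item If $K\in\cL^N$ is an operator defined on $H^2(X)$, then $\int\|Ke_{x,r}\|^Nd\mu(x)=o(r^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work locally in $z$. Choose coordinates $(v,t)\in\R^{N-2}\times\R$ for $x$, centered at $z$ and depending smoothly on $z$, with $t=\operatorname{Im}\Phi(z,x)$. Then $\operatorname{Re}\Phi=\beta_z(v,t)\asymp|v|^2+t^2$, and $|\nabla_z\beta_z|\lesssim\beta_z$. Inserting a cutoff supported in the chart changes $\phi_r$ by $O(r^{3N})$ in $C^1$. The substitution $(v,t)\mapsto(rv,r^2t)$ has Jacobian $r^N$ and turns $G_{x,r}(z)$ into
\[
\big(1+r^{-2}\beta_z(rv,r^2t)+it\big)^{-1}.
\]
This function and its first $z$-derivatives are $O((1+|v|^2+|t|)^{-1})$, and the $N$th power of this bound is integrable. They converge locally uniformly to $(1+\beta^0_z(v)+it)^{-1}$ and its $z$-derivatives, where $\beta_z^0$ is a positive definite quadratic form depending smoothly on $z$. Dominated convergence proves (1).

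(2) Put $W_rg(x)=r^{-N/2}\langle g,e_{x,r}\rangle$. The kernel of $W_r$ is $O(r^{-N}(1+d/r)^{-2N})$, so the $W_r$ are uniformly bounded on $L^2$ and on $L^\infty$. For continuous $g$, rescale as in (1) with the roles of $x$ and $z$ exchanged. This gives $W_rg(x)\to0$, because $\int_\R(1+\beta-it)^{-N}dt=0$ for $\beta\geq0$. Thus $W_r\to0$ strongly on $L^2$. Let $g_n$ be an orthonormal eigenbasis of $|K|$, with eigenvalues $s_n$. By Jensen's inequality,
\[
r^{-N}\int\|Ke_{x,r}\|^Nd\mu(x)\lesssim r^{-N}\int\langle|K|^Ne_{x,r},e_{x,r}\rangle\,d\mu(x)=\sum_ns_n^N\|W_rg_n\|^2\longrightarrow0.\qedhere
\]
\end{proof}

Let $\bar L$ be a smooth section of $T^{0,1}X$, and $\bar L^t=-\bar L-\operatorname{div}_\mu\bar L$ its transpose. For $u\in C(X)$ define
\[
J_u(x,r)=r\int_Xu\,\bar L^t\big(|e_{x,r}|^2\big)\,d\mu .
\]

\begin{lemma}\label{lem:test}
$J_u$ vanishes when $u$ is constant, and
\begin{equation}\label{eq:J}
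|J_u(x,r)|\lesssim\int|u|\,|e_{x,r}|^2d\mu,\qquad |J_u(x,r)|\lesssim\|H_ue_{x,r}\|.
\end{equation}
If $\int|J_u(x,r)|\,d\mu(x)=o(r)$ as $r\to0$, then $\bar Lu=0$ in the sense of distributions.
\end{lemma}

\begin{proof}
The assertion on constants holds since $\bar L1=0$. The first bound follows from \eqref{eq:deriv}. As $\bar Le=0$, we have $\bar L^t(|e|^2)=e\,\bar L^t\bar e$. Moreover $\int g\,\bar L^t\bar e\,d\mu=0$ for all $g\in H^2(X)$. Hence $J_u=r\int(H_ue)\,\bar L^t\bar e\,d\mu$, and \eqref{eq:deriv} gives the second bound. Finally, for smooth $\phi$, Lemma \ref{lem:states}(1) gives
\[
r^{-1}\int\phi(x)J_u(x,r)\,d\mu(x)=\int u\,\bar L^t\phi_r\,d\mu\longrightarrow\int u\,\bar L^t(c\phi)\,d\mu .
\]
Under the last hypothesis this limit is zero for every $\phi$.
\end{proof}

Lemmas \ref{lem:states}(2) and \ref{lem:test} give the following consequence, which for the sphere is due to Fang and Xia \cite{fx}.

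\begin{corollary}\label{cor:cutoff}
If $u\in C(X)$ and $H_u\in\cL^{N}$, then $u$ is a $CR$ function.
\end{corollary}

\section{Reconstruction of the $CR$ structure}\label{sec:torelli}

In this section we prove Theorem \ref{thm:torelli}. Throughout, $\max(k,k')<p<\infty$.

\subsection{Isomorphisms of Toeplitz algebras}

\begin{lemma}\label{lem:spatial}
The algebra isomorphisms $\cT_p(X')\to\cT_p(X)$ are exactly the maps $T\mapsto V^{-1}TV$ with the following property. The operator $V$ is bounded and invertible, and there is a homeomorphism $h:X\to X'$ such that $\cA_p(X')\circ h=\cA_p(X)$ and \eqref{eq:impl} holds for all $f\in\cA_p(X')$. The same is true for $\cT_p^\infty$, with $C^\infty$ in place of $\cA_p$.
\end{lemma}

\begin{proof}
An isomorphism between two algebras of bounded operators that contain all finite rank operators is conjugation by a bounded invertible operator \cite{che}. It therefore extends to the norm closures $\cT(X')$ and $\cT(X)$ and preserves the compact operators. The induced isomorphism $C(X')\to C(X)$ is composition with a homeomorphism $h$. An element of $\cT_p(X)$ with symbol $u$ lies in $T_u+\cL^p$ and has $u\in\cA_p(X)$. This gives the assertions about $h$. The converse is clear, and the smooth case is identical.
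\end{proof}

Fix such a pair $(V,h)$ for $\cT_p$. Since $h$ is a homeomorphism, $k=k'$. Put
\[
\Delta(f)=V^{-1}T'_fV-T_{f\circ h}.
\]
By the closed graph theorem,
\begin{equation}\label{eq:closed}
\|f\circ h\|_{\cA_p}+\|\Delta(f)\|_p\lesssim\|f\|_{\cA_p},\qquad f\in\cA_p(X').
\end{equation}

\subsection{The error on small bumps}
The next proof uses the gliding hump argument behind Pitt's theorem that bounded operators $\ell^{2p}\to\ell^p$ are compact.

\begin{proposition}\label{prop:exact}
$\|\Delta(f)\|\to0$ uniformly as the scale of the bump $f$ on $X'$ tends to $0$. Consequently
\[
\eta(s):=\sup\big\{\|H_{F^j_{y,\rho}\circ h}\|:\ y\in X',\ \rho\leq s,\ 1\leq j\leq m'\big\}\longrightarrow0\quad\text{as }s\to0 .
\]
\end{proposition}

\begin{proof}
Suppose that $f_n$ are bumps with scales tending to $0$ and $\|\Delta(f_n)\|\geq\epsilon>0$. We may assume that their centers converge to a point $y$ and that $f_n(y)\to a$, where $|a|\leq1$. The functions $f_n$ are bounded by $1$ and tend to $0$ uniformly outside every neighborhood of $y$. So $f_n$ and $f_n\circ h$ tend to $0$ boundedly and almost everywhere. Hence $[\Pi',f_n]$, $\Delta(f_n)$, and their adjoints tend to $0$ strongly.

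Let $K_n\in\cL^q$ be any sequence with $K_n,K_n^*\to0$ strongly. After passing to a subsequence, there are mutually orthogonal projections $E_n$ such that
\begin{equation}\label{eq:hump}
\|K_n-E_nK_nE_n\|_q\leq2^{-n}.
\end{equation}
Indeed, let $P_i\uparrow1$ be finite rank projections. Given $i$, choose a term $K$ of the sequence so late that $\|P_iK\|_q+\|KP_i\|_q$ is small, and then take $E=P_{i'}-P_i$ with $i'$ large. Continue with $i'$ in place of $i$. We arrange \eqref{eq:hump} for $[\Pi',f_n]$ with $q=2p$, and for $\Delta(f_n)$ with $q=p$.

Passing to a further subsequence, we choose inductively neighborhoods $X'=O_1\supset O_2\supset\cdots$ of $y$ such that
\[
|f_n|<2^{-n}\ \text{ outside }O_n,\qquad |f_n-a|<2^{-n}\ \text{ on }O_{n+1}.
\]
At any given point, up to errors $2^{-n}$, the sequence of values of $f_n$ consists of a string of $a$'s, then at most one other term, and then zeros. Therefore $g_n=\sum_{i\leq n}(-1)^if_i$ satisfies $|g_n|\leq3$. By \eqref{eq:hump} and Lemma \ref{lem:bump}(2),
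\[
\|g_n\|_{\cA_p}\lesssim n^{1/2p},\qquad \|\Delta(g_n)\|_p\geq\epsilon n^{1/p}-2 .
\]
This contradicts \eqref{eq:closed} for large $n$, and proves the first assertion.

Now let $F=c_0F^j_{y,\rho}$. As $F$ is $CR$, we have $T'_{|F|^2}-T'_{\bar F}T'_F=0$. Conjugating this identity by $V$, we get
\[
\|H_{F\circ h}\|^2=\|T_{|F|^2\circ h}-T_{\bar F\circ h}T_{F\circ h}\|\lesssim\|\Delta(|F|^2)\|+\|\Delta(\bar F)\|+\|\Delta(F)\|.
\]
The second assertion follows from the first.
\end{proof}

\subsection{The oscillation of $h$}
Define $\omega(x,r)>0$ by
\[
\omega(x,r)^2=\int_Xd'\big(h(z),h(x)\big)^2|e_{x,r}(z)|^2d\mu(z).
\]
By \eqref{eq:size} and uniform continuity, $\omega(x,r)\to0$ uniformly in $x$ as $r\to0$. We show that on average $\omega$ is as small as it would be for a Lipschitz map. The level set estimate \eqref{eq:weak} below is of the type used by Bourgain and Nguyen \cite{bn} to characterize Sobolev spaces.

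\begin{proposition}\label{prop:osc}
$\int\omega(x,r)^2d\mu(x)\lesssim r^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bump}, \eqref{eq:closed}, and Proposition \ref{prop:besov} of the Appendix,
\begin{equation}\label{eq:energy}
\iint\big|G_{y,\rho}(h(z))-G_{y,\rho}(h(x))\big|^{2p}d\nu(z,x)\lesssim1
\end{equation}
uniformly in $y\in X'$ and $\rho\leq 1$. There are constants $a,A>0$ such that $|G_{y,\rho}|\geq2a$ on $B(y,\rho)$ and $|G_{y,\rho}|\leq a$ outside $B(y,A\rho)$. Cover $X'$ by $O(\rho^{-N})$ balls $B(y,\rho)$. If $d'(h(z),h(x))>(A+1)\rho$, choose one of these balls containing $h(x)$. For its center $y$, the integrand in \eqref{eq:energy} is at least $a^{2p}$. Summing over the centers, we obtain
\begin{equation}\label{eq:weak}
\nu\{(z,x):\ d'(h(z),h(x))>t\}\lesssim t^{-N},\qquad t>0 .
\end{equation}
Since $\nu(\Gamma_s)\lesssim s^{-N}$ and $N>2$, it follows that
\[
\iint_{\Gamma_s}d'(h(z),h(x))^2d\mu\,d\mu\lesssim s^{2N}\int_0^\infty t\min(s^{-N},t^{-N})\,dt\lesssim s^{N+2}.
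\]
Summing over dyadic $s$ and using \eqref{eq:size}, we get
\[
\int\omega(x,r)^2d\mu(x)\lesssim\sum_sr^{-N}(1+s/r)^{-4N}s^{N+2}\lesssim r^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:torelli}}
Let $h$ be induced by an isomorphism, and let $h_j$ be its coordinates in the space $\C^{m'}$ containing $X'$. Fix $\bar L$ as in Lemma \ref{lem:test} and a number $\lambda\geq1$. Given $(x,r)$, put
\[
y=h(x),\qquad\rho=\lambda\,\omega(x,r).
\]
For small $r$ we have $\rho\leq1$ for all $x$. Write
\[
h_j-y_j=\rho\,F^j_{y,\rho}\circ h+(h_j-y_j)(1-G_{y,\rho}\circ h).
\]
On $X'$ we have $|1-G_{y,\rho}|=|\Phi'|/|\rho^2+\Phi'|\lesssim d'(\cdot,y)/\rho$. So the last term is $O(d'(h(\cdot),y)^2/\rho)$. Apply the second bound in \eqref{eq:J} to the first term, and the first bound to the last term. This gives
\[
|J_{h_j}(x,r)|\lesssim\rho\,\eta(\rho)+\frac{\omega^2}{\rho}=\Big(\lambda\,\eta(\lambda\omega)+\frac1\lambda\Big)\omega(x,r),
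\]
with a constant independent of $\lambda$. By Proposition \ref{prop:exact}, $\eta(\lambda\omega)\to0$ uniformly in $x$ as $r\to0$. By Proposition \ref{prop:osc}, $\int\omega\,d\mu\lesssim r$. Hence
\[
\limsup_{r\to0}\ r^{-1}\int|J_{h_j}(x,r)|\,d\mu(x)\lesssim\lambda^{-1}.
\]
As $\lambda$ and $\bar L$ are arbitrary, Lemma \ref{lem:test} shows that every $h_j$ is $CR$. Local holomorphic coordinates on $Z'$ near $X'$ can be chosen among the ambient coordinates, so $h$ is a continuous $CR$ map.

By the theorem of Pinchuk and Tsyganov \cite{pt}, a nonconstant continuous $CR$ map between $C^\infty$ strongly pseudoconvex hypersurfaces in $\C^k$ is a local $C^\infty$ diffeomorphism. Applying this in charts, we conclude that $h$ is a $CR$ diffeomorphism.

Conversely, let $h$ be a $CR$ diffeomorphism, and use it to identify $X'$ with $X$. Then $\mu'=w\mu$ with $w$ smooth and positive, and the two Hardy spaces agree as sets. Let $V$ be the identity map between them. Since $\|H_fg\|$ is the distance from $fg$ to $H^2(X)$, the singular values of $H_f$ and $H'_f$ are comparable. So the two algebras $\cA_p$ coincide. Moreover $V^{-1}T'_fV=T_w^{-1}T_{wf}$. For $f\in\cA_p(X)$ we obtain
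\[
V^{-1}T_f'V-T_f=T_w^{-1}H_w^*H_f\in\cL^p .
\]
By Lemma \ref{lem:spatial}, $h$ is induced by an isomorphism. \qed

\section{Classification of the smooth Toeplitz extensions}\label{sec:smooth}

In this section we prove Theorem \ref{thm:smooth}. We use $h$ to identify $X'$ with $X$, so that $H^2$ and $H'^2$ are Hardy spaces on the same smooth manifold.

\subsection{Equivalence modulo $\cL^p$}
Consider Hilbert spaces $H$ equipped with a $*$-preserving linear map $\sigma$ from $C^\infty(X)$ to the bounded operators on $H$. On a closed subspace of an $L^2$ space, $\sigma(f)$ is the compression of multiplication by $f$. An \emph{intertwiner} is a bounded operator $V:H\to H'$ with $V\sigma(f)-\sigma'(f)V\in\cL^p$ for all $f$. Write $H\sim H'$ if there is a Fredholm intertwiner. This is an equivalence relation compatible with direct sums.

The following lemma adapts standard arguments; compare \cite{vo1} for (1) and (3), and \cite[Sec.~4.3]{dty} for the polar decomposition in (2).

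\begin{lemma}\label{lem:absorb}
Let $1\leq p<\infty$.
\begin{enumerate}
\item Let $\mathcal D$ be a separable Hilbert space on which $\sigma(f)=\operatorname{diag}(f(x_n))$, with $x_n\in X$. There is a unitary intertwiner $H^2\to H^2\oplus\mathcal D$.
\item If $H^2\sim H'^2$, there is a unitary intertwiner $H^2\to H'^2$.
\item If $p>N$, then $H^2\oplus L^2(X,E)\sim H^2$ for every Hermitian vector bundle $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(y_n)$ list the points $x_n$, each infinitely often. Choose inductively orthonormal vectors $v_n\in H^2$ such that $\|(f-f(y_n))v_n\|\leq2^{-n}\|f\|_{C^1}$ for all $f$. For this, orthonormalize $e_{y_n,r}$ against the previous vectors with $r$ small, using \eqref{eq:local} and the weak convergence $e_{y_n,r}\to0$. Modulo $\cL^1$, the closed span of the $v_n$ reduces every $T_f$, and $T_f$ acts on it by $\operatorname{diag}(f(y_n))$. This summand is unchanged by adding $\mathcal D$.

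(2) Taking $\mathcal D=\C$ in (1), we find intertwiners of $H^2$ with itself of index $\pm1$. Hence there is an intertwiner $V:H^2\to H'^2$ of index zero, which is invertible after a finite rank perturbation. The operator $V^*V$ commutes with all $T_f$ modulo $\cL^p$. So does $(V^*V)^{-1/2}$, by holomorphic functional calculus. Take $V(V^*V)^{-1/2}$.

(3) After a measurable trivialization of $E$, it suffices to treat $L^2(X)$. Partition $X$ into cells by the dyadic cubes of side $2^{-j}$ in $\C^m$. Let $\mathcal V_j$ be the space of functions constant on these cells; it has dimension $O(2^{j(N-1)})$. The space $\mathcal V_{j+1}\ominus\mathcal V_j$ is an orthogonal sum of subspaces supported in the cells of level $j$. Pick a point in each cell, and let $f$ act diagonally on these subspaces by its values at the chosen points. On $\mathcal V_{j+1}\ominus\mathcal V_j$, this action differs from multiplication by $f$ by an operator of norm $O(2^{-j})$ and rank $O(2^{j(N-1)})$. These errors are summable in $\cL^p$. Thus $L^2(X)\sim\mathcal D$ for some $\mathcal D$ as in (1).
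\end{proof}

\subsection{The contact structure}
Let $\alpha$ be a positive contact form, and let $\pi\in C^\infty(X,\wedge^2\xi)$ be the bivector inverse to $d\alpha|_\xi$. We recall the following facts from Boutet de Monvel and Guillemin \cite{bg}; for the last one see also \cite[Sec.~3.1]{bltw}.
\begin{enumerate}
\item[(T1)] The compressions to $H^2$ of classical pseudodifferential operators form a filtered algebra, with multiplicative principal symbols on the cone $\{t\alpha:t>0\}$. An operator whose principal symbol vanishes has order one lower. Operators of order $-s<0$ lie in $\cL^q$ for $q>k/s$.
\item[(T2)] With the sign of $\pi$ fixed once and for all, $i[T_f,T_g]$ has order $-1$ and symbol $t^{-1}\pi(df,dg)$. There is a positive invertible operator $\Lambda$ of order $1$ whose inverse has order $-1$ and symbol $t^{-1}$.
\item[(T3)] If the cooriented contact structures of $X$ and $X'$ agree, there is a Fredholm operator $H^2\to H'^2$ which conjugates the two algebras modulo smoothing operators, preserving orders and principal symbols.
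\end{enumerate}

The next result is related to Voiculescu's theorem \cite{vo2} that the principal function of an almost normal operator is invariant under Hilbert-Schmidt perturbations.

\begin{proposition}\label{prop:contact}
If $H^2\sim H'^2$ for some $p\leq N$, the cooriented contact structures agree.
\end{proposition}

\begin{proof}
Let $U$ be a unitary intertwiner, and write $\widetilde T_f=U^*T'_fU=T_f+K_f$ with $K_f\in\cL^N$. The range of $\pi$ is $\xi$, and replacing $\alpha$ by $g\alpha$ replaces $\pi$ by $\pi/g$. So it suffices to show that $\pi'$ is everywhere a positive multiple of $\pi$.

Suppose that this fails at $x_0$. As both bivectors are nonzero, there are finitely many real smooth functions $f_a,g_a$ such that
\[
\beta:=\sum_a\pi(df_a,dg_a)>0>\sum_a\pi'(df_a,dg_a)=:\beta'
\]
near $x_0$. Choose a real smooth $\psi$ supported where this holds, with $\psi(x_0)=1$. Put $b=\psi\sqrt\beta$, $b'=\psi\sqrt{-\beta'}$, and
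\[
C=\sum_ai[T_{f_a},T_{g_a}],\qquad\widetilde C=\sum_ai[\widetilde T_{f_a},\widetilde T_{g_a}].
\]
Operators of order $-2$ lie in $\cL^k$, and $\widetilde C,K_\psi\in\cL^{2k}$. By (T1) and (T2), modulo $\cL^k$ we have
\[
T_\psi CT_\psi\equiv T_b\Lambda^{-1}T_b,\qquad
T_\psi\widetilde CT_\psi\equiv\widetilde T_\psi\widetilde C\widetilde T_\psi\equiv-U^*T'_{b'}\Lambda'^{-1}T'_{b'}U .
\]
The last operator is negative. Hence, for some positive $K\in\cL^N$,
\begin{equation}\label{eq:ineq}
0\leq T_b\Lambda^{-1}T_b\leq T_\psi(C-\widetilde C)T_\psi+K^2 .
\end{equation}

We evaluate \eqref{eq:ineq} on $e=e_{x,r}$ and integrate in $x$. Put $v=T_\psi e$. By \eqref{eq:local}, $v=\psi(x)e+O(r)$, and so $\|(T_f-f(x))v\|\lesssim r$ for each smooth $f$. In the identity
\[
\widetilde C-C=i\sum_a\big([T_{f_a},K_{g_a}]+[K_{f_a},T_{g_a}]+[K_{f_a},K_{g_a}]\big)
\]
we may subtract the scalars $f_a(x)$ and $g_a(x)$ from $T_{f_a}$ and $T_{g_a}$. Therefore
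\[
|\langle(C-\widetilde C)v,v\rangle|\lesssim r\kappa+\kappa^2,\qquad\kappa=\sum_a\big(\|K_{f_a}T_\psi e\|+\|K_{g_a}T_\psi e\|\big).
\]
By Lemma \ref{lem:states}(2), the right side of \eqref{eq:ineq} contributes $o(r^2)$ to the integral.

On the other hand, $\langle\Lambda e,e\rangle\lesssim r^{-2}$ by \eqref{eq:deriv}, and $\langle T_be,e\rangle=b(x)\|e\|^2+O(r)$. By the Cauchy-Schwarz inequality,
\[
\langle\Lambda^{-1}T_be,T_be\rangle\geq\frac{|\langle T_be,e\rangle|^2}{\langle\Lambda e,e\rangle}\gtrsim r^2
\]
for small $r$ and all $x$ in a fixed neighborhood of $x_0$. This is a contradiction.
\end{proof}

\subsection{The index theorem modulo $\cL^p$}
Let $\mathcal S=\bigoplus_{q=0}^{k-1}\wedge^{0,q}X$, with the Levi metric and the grading $\gamma=(-1)^q$. Put $D_b=\bar\partial_b+\bar\partial_b^*$, and extend $\Pi$ by zero in positive degrees. Let $R$ be the Reeb field, and let $\tau$ be the symmetric part of $-i\nabla_R$ for a unitary connection preserving the degree. Then
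\[
D=D_b+\gamma\tau
\]
is a self-adjoint elliptic operator of Dirac type. We add to it the projection onto its kernel, and denote its positive spectral subspace by $H_D$.

We use the Heisenberg calculus \cite{bgr}, \cite{em}, \cite{po}, in which $D_b$ has order $1$, $\tau$ has order $2$, and $\Pi$ has order $0$. Principal symbols are evaluated in the nontrivial irreducible unitary representations of the tangent Heisenberg groups. We need the following properties.
\begin{enumerate}
\item[(H1)] Operators of order $0$ are bounded, and those of order $-1$ lie in $\cL^p$ for $p>N$. The commutator with a smooth function lowers the order by one. The commutator with $\tau$ does not raise the order, since in Darboux coordinates $[R,\cdot\,]$ just differentiates the full symbol in a base variable.
\item[(H2)] A self-adjoint operator whose symbols are all injective on smooth vectors has a parametrix in the calculus. If it is also a strictly positive differential operator, its real powers belong to the calculus \cite[Chs.~3 and 5]{po}.
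\item[(H3)] In the one-dimensional representations, $\tau=\Pi=0$ and $D_b$ is invertible. In the others, $\tau$ is a nonzero scalar. If $\tau>0$, then $\ker D_b$ lies in degree $0$ and $\Pi$ is the projection onto it. If $\tau<0$, then $\Pi=0$.
\end{enumerate}

The next proposition refines the equality $[X]=[D]$ of \cite{bdt} and \cite{dty}. For treatments of that equality by the Heisenberg calculus see \cite{bve}, \cite{gve}.

\begin{proposition}\label{prop:dirac}
If $p>N$, then $H^2\sim H_D$.
\end{proposition}

\begin{proof}
Let $\mathfrak D$ be the algebra of bounded operators on $L^2(X,\mathcal S)$ that commute with smooth functions modulo $\cL^p$. It contains the Heisenberg and the classical operators of order $0$. If $A\in\mathfrak D$ is self-adjoint and Fredholm, its positive spectral projection $P_A$ is a Riesz integral, and so lies in $\mathfrak D$. If $A'$ is another such operator close to $A$, then $P_{A'}P_A$ is a Fredholm intertwiner between the ranges. Thus the $\sim$-class of the positive subspace is constant along norm continuous paths of such operators.

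The operator $1+D_b^4+\tau^2$ satisfies (H2). So $\Theta=(1+D_b^4+\tau^2)^{-1/4}$ has order $-1$. It commutes with $\gamma$, and its symbol $(D_b^4+\tau^2)^{-1/4}$ commutes with that of $D_b$. Consider the self-adjoint elements
\[
A_0=2\Pi-\gamma,\qquad A_1=\tfrac12(\Theta D_b+D_b\Theta)+\gamma\Theta\tau\Theta,\qquad A_2=D|D|^{-1}
\]
of $\mathfrak D$. The positive subspace of $A_0$ is $H^2\oplus L^2(X,\mathcal S^{\rm odd})$, which is equivalent to $H^2$ by Lemma \ref{lem:absorb}(3). That of $A_2$ is $H_D$. It remains to show that the segments $[A_0,A_1]$ and $[A_1,A_2]$ consist of Fredholm operators.

We have $A_0^2=1$. For $0<s\leq1$, the symbol of $(1-s)A_0+sA_1$ is the sum of the anticommuting symmetric operators
\[
s\Theta D_b\qquad\text{and}\qquad(1-s)(2\Pi-\gamma)+s\Theta^2\tau\gamma .
\]
A smooth null vector is annihilated by both. In particular it lies in $\ker D_b$, which is nonzero only if $\tau\neq0$. On $\ker D_b$ we have $\Theta^2=|\tau|^{-1}$. By (H3), the second operator equals $1$ there if $\tau>0$, and $-\gamma$ if $\tau<0$. So the symbol is injective, and the first segment is Fredholm by (H2).

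Write $A_1=B+\gamma Y$, with $B=\frac12(\Theta D_b+D_b\Theta)$ and $Y=\Theta\tau\Theta$. Up to a smoothing operator,
\[
DA_1+A_1D=(D_bB+BD_b)+(\tau Y+Y\tau)+\gamma[\tau,B]+\gamma[Y,D_b].
\]
The third term has order $0$ by (H1). So has the fourth, because its symbol of order $1$ vanishes. For the same two reasons, the first two terms equal $2D_b\Theta D_b$ and $2\Theta\tau^2\Theta$ modulo operators of order $0$. Hence $DA_1+A_1D\geq-c_1$ on smooth sections, for some constant $c_1>0$. If $u\in H_D$ is a finite sum of eigenvectors of $D$, then
\[
\langle A_1u,u\rangle=\int_0^\infty\big\langle(DA_1+A_1D)e^{-sD}u,e^{-sD}u\big\rangle\,ds\geq-\frac{c_1}2\langle|D|^{-1}u,u\rangle .
\]
The same argument applies to $-D$ and $-A_1$. Together they give $A_1A_2+A_2A_1\geq-c_1|D|^{-1}$, and $|D|^{-1}$ is compact. So in the Calkin algebra
\[
\big((1-s)A_1+sA_2\big)^2\geq(1-s)^2A_1^2+s^2 ,
\]
and the right side is invertible for $0\leq s\leq1$.
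\end{proof}

\subsection{Proofs of Theorem \ref{thm:smooth} and Corollary \ref{cor:exotic}}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By Lemma \ref{lem:absorb}(2), $h$ is $p$-implemented if and only if $H^2\sim H'^2$, and it is then implemented by a unitary.

(1) A unitary intertwiner gives $[X]=[X']$. Conversely, assume this equality. By Proposition \ref{prop:dirac}, $D$ and $D'$ define the same class in $K_1(X)$. Let $E,E'$ be the positive eigenbundles of their classical symbols on the cosphere bundle $\operatorname{pr}:S^*X\to X$. Under Poincar\'e duality $K_1(X)\cong K^1(T^*X)$, the class of $D$ is the coboundary of $[E]\in K^0(S^*X)$ \cite{bd}. The kernel of the coboundary map is $\operatorname{pr}^*K^0(X)$. Hence
\[
E\oplus\operatorname{pr}^*E_0\cong E'\oplus\operatorname{pr}^*E_0'
\]
for some vector bundles $E_0,E_0'$ on $X$. Quantize this isomorphism by a classical operator of order $0$, and compress. The result is a Fredholm operator
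\[
H_D\oplus L^2(X,E_0)\longrightarrow H_{D'}\oplus L^2(X,E_0').
\]
It is an intertwiner, because classical operators of order $-1$ lie in $\cL^p$ for $p>N-1$. Proposition \ref{prop:dirac} and Lemma \ref{lem:absorb}(3) now give $H^2\sim H'^2$.

(2) Necessity is Proposition \ref{prop:contact}. For sufficiency, the operator in (T3) conjugates $T_f$ to $T'_f$ modulo operators of order $-1$, and these lie in $\cL^p$ for $p>k$.

(3) Let $f$ be a smooth $CR$ function on $X'$. Then $T'_{|f|^2}=T'_{\bar f}T'_f$, so \eqref{eq:impl} gives $H_{f\circ h}^*H_{f\circ h}\in\cL^k$. By Corollary \ref{cor:cutoff}, $f\circ h$ is $CR$. Taking for $f$ the coordinate functions shows that $h$ is $CR$. For the converse, take $Vg=g\circ h^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exotic}]
Here $k=4$. The Milnor fiber $W_j$ of $\Sigma_j$ is homotopy equivalent to a wedge of $12j-4$ four-spheres, has signature $8j$, and has stably trivial complex tangent bundle. Moreover, $\Sigma_j$ and $\Sigma_l$ are diffeomorphic as oriented manifolds if and only if $j\equiv l\pmod{28}$ \cite{br}. The class $[\Sigma_j]$ is the generator of $K_1(\Sigma_j)\cong\mathbb Z$ determined by the orientation. So (1) follows from Lemma \ref{lem:spatial} and Theorem \ref{thm:smooth}(1).

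For (2) and (3), it suffices to show that a contactomorphism $h:\Sigma_j\to\Sigma_l$ exists only if $j=l$. We recall the argument, which goes back to Morita \cite{mo}. By Gray's theorem, $\partial W_j$ is contactomorphic to $\Sigma_j$. Form the closed oriented manifold $M=W_j\cup_h(-W_l)$. Along the boundary $TW_j=\xi\oplus\C$, where $\C$ is spanned by the outward normal. The map $dh|_\xi$ is conformally symplectic, hence homotopic to a complex isomorphism. So $TW_j$ and $TW_l$ glue to a complex bundle $E$ on $M$, which as a real bundle is stably isomorphic to $TM$.

By the Poincar\'e-Hopf theorem, $c_4(E)[M]=\chi(W_j)-\chi(W_l)=12(j-l)$. The classes $c_1$ and $c_3$ lie in zero groups. The class $c_2$ vanishes because it vanishes on both halves and $H^3(\Sigma_j)=0$. Thus $p_1(M)=0$ and $p_2(M)=2c_4(E)$. The signature theorem gives
\[
8(j-l)=\tfrac7{45}\,p_2(M)[M]=\tfrac{56}{15}(j-l),
\]
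and therefore $j=l$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The range of exponents}
Theorem \ref{thm:torelli} is optimal at both ends. For $p\leq k$, Corollary \ref{cor:cutoff} shows that $f$ and $\bar f$ are both $CR$ when $f\in\cA_p(X)$. Hence $\cT_p(X)=\C+\cL^p$ carries no information about $X$. With $\mathcal K$ in place of $\cL^p$, every homeomorphism preserving $[X]$ is induced by an automorphism.

The algebra $\cT_p$ is strictly finer than $\cT_p^\infty$. The links of the cones over smooth hypersurfaces of a fixed degree in $\mathbb{CP}^k$ are all contactomorphic by Gray's theorem, so their algebras $\cT_p^\infty$ are isomorphic. Their algebras $\cT_p$ determine the hypersurfaces up to projective equivalence.

\subsection{What is not proved here}
Our results recover the differentiable structure from the algebra, but they do not give an index formula for the Milnor invariant of $\Sigma_j$. Also, we have used the smoothness of $X$, above all in \eqref{eq:szego}. By \cite{bdo} and \cite{dft}, the quotient module of any homogeneous variety of dimension $k$ has commutators in $\cL^p$ for $p>k$. We do not know whether Theorem \ref{thm:torelli} has an analogue when the link is singular.

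\section{Appendix: a lower bound for commutators with $\Pi$}

In this appendix we prove the estimate used in Proposition \ref{prop:osc}. Estimates of this kind are known \cite{fr}, \cite{hy}, and we include a proof for our setting. It combines the test sequences of Rochberg and Semmes \cite{rs} with the median method of commutator theory.

\begin{proposition}\label{prop:besov}
Let $2\leq q<\infty$. For all $u\in C(X)$,
\[
\iint|u(z)-u(z')|^qd\nu(z,z')\lesssim\|[\Pi,u]\|_q^q+\sup|u|^q .
\]
\end{proposition}

\begin{proof}
We may assume that $u$ is real. For a ball $B$, let $u_B$ be the mean of $u$ over $B$, and $o(B)$ the mean of $|u-u_B|$.

Suppose that $d(x,x')=Ar$ with $A\geq10$, and put $B=B(x,2r)$ and $B'=B(x',2r)$. By \eqref{eq:lip}, the function $\Psi$ in \eqref{eq:szego} varies by $O(Ar^2)$ on $B\times B'$, whereas $|\Psi(x,x')|\asymp A^2r^2$. Also $S\Psi^k$ is continuous and has no zero on the diagonal. So we can fix $A$ large, and then $r_0<1/(2A)$ small, such that for $r\leq r_0$
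\begin{equation}\label{eq:const}
|S-S(x,x')|\leq\tfrac12|S(x,x')|\ \text{ on }B\times B',\qquad|S(x,x')|\gtrsim r^{-N}.
\end{equation}
Let $r$ run over the dyadic numbers $\leq r_0$, and $x$ over a maximal $r$-separated set. For each pair $(r,x)$ choose such an $x'$, which exists because $X$ is connected. The resulting sets $B\times B'$ have bounded overlap.

Let $a$ be a median of $u$ on $B'$. Choose the sign so that $E=\{z\in B:\pm(u(z)-a)>0\}$ carries at least half of $\int_B|u-a|\,d\mu$. With the same sign, put $E'=\{z'\in B':\pm(u(z')-a)\leq0\}$. Then $\mu(E')\geq\mu(B')/2$, and $\pm(u(z)-u(z'))\geq|u(z)-a|$ on $E\times E'$. By \eqref{eq:const},
\[
o(B)\lesssim r^{-N}\big|\langle[u,\Pi]1_{E'},1_E\rangle\big| .
\]
The linear map $K\mapsto\big(r^{-N}\langle K1_{E'},1_E\rangle\big)_{r,x}$ is bounded from $\mathcal K$ to $\ell^\infty$. By bounded overlap, it is also bounded from $\cL^2$ to $\ell^2$. Interpolation gives $\sum_{r,x}o(B)^q\lesssim\|[\Pi,u]\|_q^q$.

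Put $o_r(z)=o(B(z,r))$ and $b_r=r^{-N/q}\|o_r\|_{L^q(\mu)}$. If $d(z,x)\leq r$, then $o_r(z)\lesssim o(B(x,2r))$. Bounding the finitely many terms with $r>r_0$ by $\sup|u|$, we get
\[
\sum_{r\leq2}b_r^q\lesssim\|[\Pi,u]\|_q^q+\sup|u|^q .
\]
For $(z,z')\in\Gamma_r$, telescoping the means of $u$ over the balls centered at $z$ and at $z'$ gives
\[
|u(z)-u(z')|\lesssim\sum_{i\geq-1}\big(o_{2^{-i}r}(z)+o_{2^{-i}r}(z')\big).
\]
Hence $\|u(z)-u(z')\|_{L^q(\Gamma_r,\nu)}\lesssim\sum_{i\geq-1}2^{-iN/q}\,b_{2^{-i}r}$. Taking the $\ell^q$ norm in $r$ and applying Young's inequality completes the proof.
\end{proof}

\end{document}
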